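\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qd}{\mathcal{Q}_\delta}
\newcommand{\dQ}{\dot{\mathcal{Q}}_\delta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hr}{H^{\rho(\cdot),p}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

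\title[Nonlocal gradients with linearly vanishing horizons]{Local boundary conditions for nonlocal gradients with linearly vanishing horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Sobolev spaces defined by a nonlocal gradient whose horizon $\delta$ shrinks to zero at the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$. Kreisbeck and Sch\"onberger proved a classical trace theorem for these spaces for smooth horizons that vanish to infinite order at $\partial\Omega$. We show that for $n\geq2$ no such decay is needed. For all their kernels and all $p\in(1,\infty)$, the trace theorem holds for $\delta=\theta\dist(\cdot,\partial\Omega)$ with any $\theta\in(0,1]$, and for every $\delta\in C^1(\overline\Omega)$ with $0<\delta\leq\dist(\cdot,\partial\Omega)$ in $\Omega$. So do the density of smooth functions and the Poincar\'e inequalities. In dimension one, density and the uniqueness of the trace operator can fail for every $\theta$ and every $p$. The proof rests on a Liouville theorem for functions with zero nonlocal gradient on Lipschitz epigraphs. As an application, we obtain minimizers of quasiconvex and polyconvex energies under local boundary conditions.
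\end{abstract}

\maketitle

\section{Introduction}

Nonlocal hyperelasticity \cite{BCM} replaces the deformation gradient by an average of difference quotients over a ball, whose radius is called the horizon. Deformations of finite energy may then jump or cavitate, but in general they have no classical boundary values. One remedy is to let the horizon shrink to zero at the boundary. This paper asks how fast it has to shrink. In dimension $n\geq2$, and for reasonably regular horizons, it turns out to be enough that the balls fit into the domain.

\subsection{Nonlocal gradients with heterogeneous horizon}
Let $\Omega\subset\R^n$ be open and $d=\dist(\cdot,\Omega^c)$. By a \emph{horizon} we mean a Lipschitz function $\delta$ on $\Omega$ with $0<\delta\leq d$. Let $\rho$ be a radial kernel with compact support in the open unit ball that satisfies the hypotheses (H0)--(H4) of \cite{BMS,KS}, recalled in Section~\ref{sec:kernels}. Following Kreisbeck and Sch\"onberger \cite{KS}, we set for smooth $u$
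\begin{equation}\label{eq:D}
D_\delta u(x)=\delta(x)^{-n}\int_\Omega\frac{u(y)-u(x)}{|y-x|}\,\frac{y-x}{|y-x|}\,\rho\Bigl(\frac{y-x}{\delta(x)}\Bigr)\,dy .
\end{equation}
One has $D_\delta=\Qd\nabla$, where $\Qd$ is an averaging operator with variable radius, and $D_\delta$ extends to $L^p(\Omega)$; see Section~\ref{sec:def}. The energy space is
\[
\Hr=\{u\in L^p(\Omega):D_\delta u\in L^p(\Omega;\R^n)\},\qquad \|u\|_{\Hr}=\|u\|_p+\|D_\delta u\|_p .
\]

\subsection{Background}
Heterogeneous localization was first analyzed for double-integral energies. Tian and Du \cite{TiD} proved a trace theorem for a horizon proportional to $d$ near the boundary; see also \cite{TTD,DMT}. Scott and Du \cite{ScD} treated more general rates, including powers of $d$. These energies control differences of $u$ directly. In \eqref{eq:D} the differences can cancel, and the main difficulty is to recover them from $D_\delta u$.

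For a constant horizon this is done by Fourier analysis, see \cite{BMS} and the recent work \cite{HKM}. Fractional gradients on domains are studied in \cite{BGS}. For a variable horizon, the theory is due to \cite{KS} and uses pseudo-differential operators. It assumes that the extension of $\delta$ by zero is smooth and that
\begin{equation}\label{eq:KS}
|\partial^\alpha\delta|\leq C_{\alpha,s}\,\delta^{1-s}\qquad\text{for all multi-indices $\alpha$ and all $s\in(0,1)$.}
\end{equation}
Under this assumption, \cite[Theorem~4.5]{KS} gives a unique bounded trace operator from $\Hr$ onto $W^{1-1/p,p}(\partial\Omega)$ that extends the classical one. Poincar\'e inequalities and minimizers are obtained there if, in addition, $\delta$ is scaled to be small. These horizons vanish to infinite order at $\partial\Omega$, so the standard choice $\min\{\theta d,\delta_0\}$ and all powers of $d$ are excluded. We know of no trace theorem for $\Hr$ that covers them.

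\subsection{Main results}
We replace smoothness and \eqref{eq:KS} by a condition that imposes no rate of decay. With $\vartheta=\delta/d$, let
\[
\var_\delta(x)=\sup_{|y-x|\leq\delta(x)/2}\Bigl|\log\frac{\vartheta(y)}{\vartheta(x)}\Bigr|\qquad\text{and}\qquad[\delta]=\limsup_{d(x)\to0}\,\var_\delta(x).
\]

\begin{theorem}[Traces, density and Poincar\'e inequalities]\label{th:main}
Let $\Omega\subset\R^n$ be a bounded, connected Lipschitz domain, $p\in(1,\infty)$ and $\Lambda\geq1$, and let $\rho$ satisfy \textup{(H0)--(H4)}. There is $\eps_0>0$ with the following property. Let $\delta$ be a $\Lambda$-Lipschitz horizon with $[\delta]<\eps_0$. If $n=1$, assume also that $\rho$ is radially decreasing or that $\limsup_{d(x)\to0}\vartheta(x)<\eps_0$. Then:
\begin{itemize}
\item[(a)] There is a unique bounded linear operator $T:\Hr\to W^{1-1/p,p}(\partial\Omega)$ that agrees with the classical trace on $W^{1,p}(\Omega)$. It has a bounded linear right inverse.
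\item[(b)] $C^\infty(\overline\Omega)$ is dense in $\Hr$, and $C_c^\infty(\Omega)$ is dense in $\ker T$.
\item[(c)] $\Qd:\Hr\to W^{1,p}(\Omega)$ is bounded and preserves traces.
\item[(d)] $\Hr$ embeds compactly into $L^p(\Omega)$, and the kernel of $D_\delta$ in $\Hr$ consists of the constants. On each closed subspace of $\Hr$ that contains no non-zero constant, $\|u\|_p\leq C\|D_\delta u\|_p$.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:horizons}
The following horizons have $[\delta]=0$, so that the value of $\eps_0$ plays no role.

a) $\delta=\theta d$ and $\delta=\min\{\theta d,\delta_0\}$ for every $\theta\in(0,1]$. More generally, this holds whenever $\vartheta$ extends to a positive continuous function on $\overline\Omega$.

b) Every horizon with $\nabla\delta\to0$ at $\partial\Omega$. Indeed, if $|\nabla\delta|\leq\ell\leq1$ near $\partial\Omega$, then $\vartheta\leq\ell$ near $\partial\Omega$ and $[\delta]\leq2\ell$. This case includes $\delta=cd^s$ with $s>1$ and all horizons of \cite{KS}, also for $n=1$.

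c) Every horizon $\delta\in C^1(\overline\Omega)$. If $z\in\partial\Omega$ is closest to $x$, then $\nabla\delta(z)$ is a non-negative multiple of $x-z$, because $\delta>0=\delta(z)$ on $B(x,d(x))$. Hence $\vartheta$ extends continuously to $\partial\Omega$ by $|\nabla\delta|$. Now argue as in a) near boundary points where $\nabla\delta\neq0$, and as in b) near the others.
\end{example}

Neither of the two restrictions in Theorem~\ref{th:main} can simply be omitted.

\begin{theorem}[Counterexamples]\label{th:counter}\
\begin{itemize}
\item[(i)] Let $\Omega=(0,1)$, $\theta\in(0,1]$ and $p\in(1,\infty)$. There is a kernel satisfying \textup{(H0)--(H4)} such that, for every horizon with $\delta(x)=\theta x$ near $0$, the space $W^{1,p}(\Omega)$ is not dense in $\Hr$. In particular, \textup{(a)} and \textup{(b)} fail.
\item[(ii)] Let $n\geq2$ and let $\Omega$ be a bounded Lipschitz domain. There are $p\in(1,\infty)$, a kernel satisfying \textup{(H0)--(H4)} and a Lipschitz horizon for which \textup{(c)} fails.
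\end{itemize}
\end{theorem}

We do not know whether (a) alone holds for all Lipschitz horizons when $n\geq2$.

\subsection{Strategy of the proof}
For $\delta=\theta d$, the commutator $\nabla\Qd-\Qd\nabla$ scales like $D_\delta$ at the boundary, so it cannot be treated as a lower-order term as in \cite{KS}. Instead, we derive a Hardy-type estimate by blow-up from a Liouville theorem. This scheme is classical \cite{Sim}. For scalar integro-differential operators with vanishing horizon, Liouville theorems in a half-space were proved by Chan \cite{Cha} and Svinger \cite{Svi}. Once the estimate is known, we construct the trace by mollifying with variable radius, as in \cite{ScD}; see also \cite{HPR}.

Our Liouville theorem concerns the system $D_{\theta d}u=0$ on an arbitrary Lipschitz epigraph. The key observation is that its solutions satisfy a scalar equation $\K u=F(d)$. The operator $\K$ obeys a maximum principle, and the right-hand side, although unknown, \emph{depends only on the distance to the boundary}. We may therefore examine $F$ wherever we like, and we do so where the boundary is almost flat. There the problem becomes one-dimensional and is governed by the complex zeros of a Mellin symbol, as in other nonlocal boundary problems \cite{DRVW}. We show that the relevant strip is free of zeros if $n\geq2$. For $n=1$ it need not be.

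\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts about the kernels. Section~\ref{sec:gradients} defines $D_\delta$ for Lipschitz horizons and proves interior estimates, and Section~\ref{sec:liouville} contains the Liouville theorem. Theorems~\ref{th:main} and~\ref{th:counter} are proved in Section~\ref{sec:spaces}. Section~\ref{sec:existence} gives the application to variational problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_r=B(0,r)$, and $k_t=t^{-n}k(\cdot/t)$ for a kernel $k$. The mean of $u$ over $\partial B(x,r)$ is $A_ru(x)$. The Hardy--Littlewood maximal operator is $M$, and functions are extended by zero where necessary. A \emph{Lipschitz epigraph} is a set $\{x_n>\gamma(x')\}$ with $\gamma:\R^{n-1}\to\R$ Lipschitz; for $n=1$ it is a half-line. Monotonicity is meant in the non-strict sense. The constants $C,c>0$ may change from line to line, and $a\simeq b$ means $ca\leq b\leq Ca$.

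\subsection{Kernels}\label{sec:kernels}
Let $\rho(z)=\bar\rho(|z|)\geq0$ be integrable and supported in $\overline{B_{r_0}}$ with $r_0<1$. Put $r_1=(1+r_0)/2$ and $f(r)=r^{n-2}\bar\rho(r)$. As in \cite{KS}, we assume for some $\iota>0$ and $0<\lambda\leq\kappa<1$:
\begin{itemize}
\item[(H0)] $\rho$ is bounded below by a positive constant near $0$, and $\int\rho=n$;
\item[(H1)] $f$ is decreasing on $(0,\infty)$, and $r^\iota f(r)$ is decreasing near $0$;
\item[(H2)] $f$ is smooth on $(0,\infty)$, and $|f^{(k)}(r)|\leq C_kr^{-k}f(r)$ near $0$ for all $k$;
\item[(H3)] $r^{1+\lambda}f(r)$ is almost decreasing near $0$;
\item[(H4)] $r^{1+\kappa}f(r)$ is almost increasing near $0$.
\end{itemize}
Here ``near $0$'' refers to one fixed neighborhood, and ``almost'' means up to a constant factor. Let
\[
Q(z)=\int_{|z|}^\infty f(r)\,r^{1-n}\,dr,\qquad\text{so that}\qquad\partial_tQ_t=t^{-1}(\rho_t-nQ_t).
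\]
We use the following facts from \cite{BMS}, see \cite[Section~2.2]{KS}. One has $\int Q=1$, and the nonlocal gradient with constant horizon $t$ is $Q_t*\nabla$. Moreover, $\widehat Q$ is smooth and, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
\begin{equation}\label{eq:symbol}
\widehat Q(\xi)\geq c\langle\xi\rangle^{\lambda-1},\qquad|\partial^\alpha\widehat Q(\xi)|\leq C_\alpha\langle\xi\rangle^{-|\alpha|}\widehat Q(\xi).
\end{equation}
Thus convolution with $Q$ is invertible on $\mathcal S'(\R^n)$. Let $X^p$ be the space of all $u\in\mathcal S'(\R^n)$ with $\|u\|_{X^p}:=\|Q*u\|_{W^{1,p}(\R^n)}<\infty$. By Mikhlin's theorem, $W^{1,p}(\R^n)\hookrightarrow X^p\hookrightarrow H^{\lambda,p}(\R^n)$.

Let $I\subset(0,\infty)$ be a compact interval. By \eqref{eq:symbol}, $\widehat Q(t\xi)\simeq\widehat Q(\xi)$ for $t\in I$, and the functions $\partial_t^k\widehat Q(t\xi)/\widehat Q(\xi)$ are Mikhlin multipliers, uniformly in $t\in I$. The Sobolev inequality in the variable $t$ therefore gives
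\begin{equation}\label{eq:sup}
\Bigl\|\sup_{t\in I}\bigl(|Q_t*w|+|\partial_tQ_t*w|\bigr)\Bigr\|_p\leq C\|Q*w\|_p\qquad\text{for $w\in\mathcal S'(\R^n)$ with $Q*w\in L^p$.}
\end{equation}
Here and below we choose the representative of $(Q_t*w)(x)$ that is smooth in $t$.

\subsection{Representation by spherical means}
Let $G_r(z)=|\mathbb S^{n-1}|^{-1}\bigl(\int_{|z|}^rs^{1-n}\,ds\bigr)^+$ be the Green function of $B_r$ with pole $0$, and let $d\mu(r)=-|\mathbb S^{n-1}|f'(r)\,dr$. By (H0) and (H1), $\mu$ is a positive measure of infinite mass on $(0,r_0)$. Fubini's theorem gives $t^2Q_t=\int G_{rt}\,d\mu(r)$. Since $\int G_r=r^2/(2n)$, we have $\int r^2\,d\mu=2n$. The classical identities $G_r*\Delta\varphi=A_r\varphi-\varphi$ and $r^{1-n}\partial_r(r^{n-1}\partial_rG_r*\varphi)=A_r\varphi$ now yield
\begin{align}
t^2Q_t*\Delta\varphi&=\int(A_{rt}\varphi-\varphi)\,d\mu(r)&&\text{for $\varphi\in C^2$},\label{eq:levy}\\
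\Bigl(\partial_t^2+\frac{n-1}{t}\partial_t\Bigr)(t^2Q_t*\varphi)&=\int r^2A_{rt}\varphi\,d\mu(r)&&\text{for $\varphi\in C^0$}.\label{eq:darboux}
\end{align}

\section{Nonlocal gradients with Lipschitz horizons}\label{sec:gradients}

In this section $\Omega$ is open, $p\in(1,\infty)$, and $\delta$ is any $\Lambda$-Lipschitz horizon. We allow $\Omega=\R^n$, with $d=\infty$.

\subsection{Definition and first properties}\label{sec:def}
For $u\in L^p_\loc(\Omega)$, set
\[
\Qd u(x)=(Q_t*u)(x)\big|_{t=\delta(x)},\qquad\dQ u(x)=(\partial_tQ_t*u)(x)\big|_{t=\delta(x)}.
\]
The kernel $Q$ is radially decreasing, and $\rho$ has an integrable, radially decreasing majorant by (H3). Hence
\begin{equation}\label{eq:max}
|\Qd u(x)|+\delta(x)|\dQ u(x)|+(\rho_{\delta(x)}*|u|)(x)\leq C\,M\bigl(u\one_{B(x,r_0\delta(x))}\bigr)(x).
\end{equation}

\begin{definition}[Heterogeneous nonlocal gradient]\label{def:D}
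For $u\in L^p_\loc(\Omega)$ we define the distribution $D_\delta u=\nabla\Qd u-(\dQ u)\nabla\delta$.
\end{definition}

By \eqref{eq:max}, $D_\delta$ is continuous from $L^p_\loc(\Omega)$ to distributions. For smooth $u$, the chain rule shows that $D_\delta u=\Qd\nabla u$, which is \eqref{eq:D}. The definition therefore agrees with that of \cite{KS} for the horizons considered there, and $\Hr$ is a reflexive Banach space. By approximation, $D_\delta u(x)=(Q_t*\nabla u)(x)|_{t=\delta(x)}$ also for $u\in W^{1,p}_\loc(\Omega)$ and for $u\in X^p$. In particular, $W^{1,p}(\Omega)\hookrightarrow\Hr$. Likewise, \eqref{eq:D} and approximation give the product rule
\begin{equation}\label{eq:leibniz}
|D_\delta(\chi u)-\chi D_\delta u|(x)\leq\|\nabla\chi\|_{L^\infty(B(x,r_0\delta(x)))}\,(\rho_{\delta(x)}*|u|)(x)\qquad\text{for smooth $\chi$},
\end{equation}
where the difference on the left is a function.

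\subsection{Interior regularity}
Fix $p_0=2n/\lambda$, so that $p_0>n$ and $X^{p_0}\hookrightarrow C^{0,\lambda/2}(\R^n)$.

\begin{lemma}[Interior estimates]\label{le:interior}
There is $c=c(n,p,\rho,\Lambda)>0$ with the following property. Let $\delta(x_0)=1$, $B=B(x_0,r_1)$, $u\in L^p_\loc(\Omega)$ and $\chi\in C_c^\infty(B(x_0,c))$.
\begin{itemize}
\item[(i)] If $\chi D_\delta u\in L^p$, then $\chi u\in X^p$ and $\|\chi u\|_{X^p}\leq C(\|\chi D_\delta u\|_p+\|u\|_{L^p(B)})$.
\item[(ii)] If $D_\delta u=0$, then $\|\chi u\|_{X^{p_0}}+\|\nabla(\chi u)\|_{X^{p_0}}\leq C\|u\|_{L^p(B)}$.
\end{itemize}
The constant $C$ depends only on $n,p,\rho,\Lambda$ and $\chi$.
\end{lemma}

\begin{proof}
\textit{Part (i).} Extend $\delta$ by zero and truncate it at the levels $1\pm\eta$. This gives a horizon $\tilde\delta$ on $\R^n$ that equals $\delta$ on $B(x_0,\eta/\Lambda)$. For $g=Q*w\in L^p$, put $Eg(x)=(Q_t*w)(x)|_{t=\tilde\delta(x)}-g(x)$. By \eqref{eq:sup} and the chain rule,
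\[
\|Eg\|_p\leq C\eta\|g\|_p,\qquad\|\nabla Eg\|_p\leq C\eta\|\nabla g\|_p+C\Lambda\|g\|_p .
\]
For small $\eta$, the operator $E$ is thus a strict contraction on $L^p$, and also on $W^{1,p}$ with the norm $\|g\|_p+\eta\|\nabla g\|_p$. So $\mathrm{Id}+E$ is invertible on both spaces.

Take $\eta$ and $c\leq\eta/\Lambda$ so small that $c+r_0(1+\eta)\leq r_1$. We may then replace $u$ by $u\one_B$, and $\chi D_{\tilde\delta}u=\chi D_\delta u$. By Definition~\ref{def:D}, \eqref{eq:max} and \eqref{eq:leibniz}, the function $(\mathrm{Id}+E)(Q*(\chi u))=\mathcal Q_{\tilde\delta}(\chi u)$ lies in $W^{1,p}$, with norm bounded by the right-hand side in (i). The claim follows.

\textit{Part (ii).} Normalize $\|u\|_{L^p(B)}=1$. We bootstrap in finitely many steps, each of which passes to a smaller ball around $x_0$ of controlled radius. In each step, $v=\zeta u$ with a new cut-off function $\zeta$ that equals $1$ near $x_0$. Since $D_\delta v=-D_\delta((1-\zeta)u)$ and $Q$ is smooth away from the origin, $D_\delta v$ is Lipschitz near $x_0$, with bounded norm.

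If $v\in L^s$, then (i) with exponent $s$ shows that $u$ belongs to $X^s\subset H^{\lambda,s}$ near $x_0$. By the Sobolev embedding we reach $v\in X^{p_0}$ after finitely many steps. Next, let $\tau_hv=v(\cdot+h)-v$. Near $x_0$,
\[
D_\delta\tau_hv(x)=\tau_hD_\delta v(x)+\bigl((Q_{\delta(x)}-Q_{\delta(x+h)})*\nabla v\bigr)(x+h),
\]
and by \eqref{eq:sup} the $L^{p_0}$-norm of this is at most $C|h|$. So (i) gives, for cut-off functions $\chi$ with small support,
\begin{equation}\label{eq:diffquot}
\|\chi\tau_hv\|_{X^{p_0}}\leq C|h|+C\|\tau_hv\|_{p_0}.
\end{equation}
If $\|\tau_hv\|_{p_0}\leq C|h|^s$ with $s\in(0,1]$, it follows that $\tau_h\tau_hv=O(|h|^{s+\lambda})$ in $L^{p_0}$ near $x_0$. That is, $u$ lies locally in the Besov space $B^{s+\lambda}_{p_0,\infty}$. After finitely many steps $v\in W^{1,p_0}$. Dividing \eqref{eq:diffquot} by $|h|$ and letting $h\to0$ then bounds $\chi\nabla u$ in $X^{p_0}$. Finally, $u\nabla\chi\in W^{1,p_0}\subset X^{p_0}$.
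\end{proof}

We call $v$ \emph{regular} if $\chi v$ and $\nabla(\chi v)$ lie in $X^{p_0}$ for all $\chi\in C_c^\infty(\Omega)$. Functions of class $C^2$ are regular, and regular functions are in $C^{1,\lambda/2}_\loc(\Omega)$. By Lemma~\ref{le:interior} and scaling, every solution $u\in L^p_\loc(\Omega)$ of $D_\delta u=0$ is regular and satisfies
\begin{equation}\label{eq:pointwise}
|u(x)|+\delta(x)|\nabla u(x)|\leq C\Bigl(\fint_{B(x,r_1\delta(x))}|u|^p\Bigr)^{1/p},
\end{equation}
with a corresponding bound for the H\"older seminorm of $\nabla u$ near $x$.

\subsection{Injectivity of the averaging operator}
The next proof combines \eqref{eq:levy} with the classical maximum principle for restricted mean values, see \cite{Kuz}, and with a strong barrier in the sense of \cite{Anc}.

\begin{lemma}[Injectivity]\label{le:injective}
Let $w$ be locally H\"older continuous on $\Omega$ with $\Qd w=0$. Then $w=0$ in each of the following cases:
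\begin{itemize}
\item[(i)] $\Omega$ is a bounded Lipschitz domain and $w\in L^1(\Omega)$;
\item[(ii)] $n\geq2$, $\Omega$ is a Lipschitz epigraph, and $|w|\leq Cd^{-1-\alpha}$ with $\alpha\in(\alpha_0,1)$, where $\alpha_0<1$ depends only on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\G$ be the Green operator of $-\Delta$ on $\Omega$. We first check that $\G|w|\not\equiv\infty$. This is clear in case (i). In case (ii), let $\ell$ be the Lipschitz constant of the graph. Let $P$ be a positive harmonic function on the cone $\{x_n>-(\ell+1)|x'|\}$, homogeneous of degree $k>0$, and put $\alpha_0=1-k$ and $h=P^{(1-\alpha)/k}$. Since $|\nabla P|\geq kP/|x|$, we have $h\simeq|x|^{1-\alpha}$ and $-\Delta h\geq c|x|^{-1-\alpha}$ on $\{x_n>-\ell|x'|\}$. This cone contains $\Omega-z$ for all $z\in\partial\Omega$. In the infimum $H(x)=\inf_{z\in\partial\Omega}h(x-z)$, only points with $|x-z|\leq Cd(x)$ matter. Hence $H>0$ and $-\Delta H\geq cd^{-1-\alpha}$ in distributions, so that $\G|w|\leq CH$.

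Take $\chi_j\in C_c^\infty(\Omega)$ with $0\leq\chi_j\uparrow1$, and put $v=\G(w-(1-\chi_j)|w|)\in C^2(\Omega)$. By \eqref{eq:levy},
\[
\int\bigl(A_{r\delta(x)}v(x)-v(x)\bigr)\,d\mu(r)=\delta(x)^2\,\Qd\bigl((1-\chi_j)|w|\bigr)(x)\geq0 .
\]
Moreover $v\leq\G(\chi_j|w|)$, which tends to zero at $\partial\Omega$ and at infinity. If $v$ were positive somewhere, we could choose a maximum point with largest last coordinate, and there the left-hand side would be negative. So $v\leq0$. Letting $j\to\infty$ gives $\G w\leq0$. The same applies to $-w$, whence $w=-\Delta\G w=0$.
\end{proof}

\section{A Liouville theorem for linear horizons}\label{sec:liouville}

Throughout this section, $\Omega=\{x_n>\gamma(x')\}$ is a Lipschitz epigraph and $\delta=\theta d$ with $\theta\in(0,1]$. If $n=1$, we assume that $\bar\rho$ is decreasing.

\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $q\in(1,\infty)$. If $D_\delta u=0$ in $\Omega$ and
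\begin{equation}\label{eq:growth}
\int_{\Omega\cap B_R}|u|^q\,dx\leq CR^{n+q}\qquad\text{for all $R\geq1$},
\end{equation}
then $u$ is constant.
\end{theorem}

\subsection{A scalar equation with a maximum principle}
For regular $v$, define
\[
Lv=\delta^2\sum_{i=1}^n(D_\delta\partial_iv)_i,\qquad\K v(x)=Lv(x)-\theta^2\int r^2A_{r\delta(x)}v(x)\,d\mu(r).
\]
The operator $\K$ is invariant under translations and dilations of the domain, and $\K1=-2n\theta^2$. For $v\in C^2(\Omega)$, \eqref{eq:levy} gives
\begin{equation}\label{eq:K}
\K v(x)=\int\bigl((1-\theta^2r^2)A_{r\delta(x)}v(x)-v(x)\bigr)\,d\mu(r).
\end{equation}

\begin{lemma}[Reduction to a scalar equation]\label{le:scalar}
If $D_\delta u=0$, there is a continuous function $F:(0,\infty)\to\R$ with $\K u=F(d)$ a.e.~in $\Omega$. Moreover,
\begin{equation}\label{eq:F}
|F(d(x))+2n\theta^2u(x)|\leq Cd(x)\sup_{B(x,r_0\delta(x))}|\nabla u|\qquad\text{for all $x\in\Omega$.}
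\end{equation}
\end{lemma}

\begin{proof}
Let $V(x,t)=t^2(Q_t*u)(x)$ for $0<r_0t<d(x)$. Since $u\in C^1(\Omega)$, both $V$ and $\partial_tV=t(\rho_t+(2-n)Q_t)*u$ are of class $C^1$. The equation says that $\nabla_xV(x,\delta(x))=0$ for all $x\in\Omega$. The level set $\{d=s\}$ is the graph of the Lipschitz function
\[
x'\mapsto\max_{|y'|\leq s}\bigl(\gamma(x'+y')+(s^2-|y'|^2)^{1/2}\bigr),
\]
so any two of its points are joined by a Lipschitz curve inside it. Hence $V(\cdot,\theta s)$ is constant on this set, and $V(x,\delta(x))=\Phi(\delta(x))$ for some function $\Phi$.

Given $x\in\Omega$, let $z\in\partial\Omega$ be a closest point and $e=(x-z)/d(x)$. For $0<t\leq\delta(x)$ we have $\delta(z+te/\theta)=t$, and thus $\Phi(t)=V(z+te/\theta,t)$. Differentiating twice and using $\nabla_xV=0$ along this segment, we obtain
\[
\Phi'=\partial_tV,\qquad\Phi''=\partial_t^2V+\theta^{-1}e\cdot\nabla_x\partial_tV .
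\]
As $\delta$ is unbounded, $\Phi\in C^2(0,\infty)$. Define $F(t/\theta)=-\theta^2\bigl(\Phi''(t)+\frac{n-1}t\Phi'(t)\bigr)$. By \eqref{eq:darboux},
\begin{equation}\label{eq:Fformula}
F(d(x))=-\theta e\cdot\nabla_x\partial_tV(x,\delta(x))-\theta^2\int r^2A_{r\delta(x)}u(x)\,d\mu(r).
\end{equation}
This implies \eqref{eq:F}. Finally, $\Qd\nabla u=0$, so Definition~\ref{def:D} gives
\[
Lu=-\delta^2\,\nabla\delta\cdot\dQ\nabla u=-\nabla\delta\cdot\nabla_x\partial_tV(\cdot,\delta).
\]
Since $\nabla\delta=\theta e$ almost everywhere, the right-hand side of \eqref{eq:Fformula} is $\K u(x)$ for a.e.~$x$.
\end{proof}

\begin{lemma}[Barriers]\label{le:barrier}
Let $z\notin\Omega$, $s\in[-n,2]$ and $k=\max\{-s/n,s/2\}$. Then
\[
\K|\cdot-z|^s\leq-2n\theta^2(1-k)\,|\cdot-z|^s\qquad\text{in $\Omega$.}
\]
\end{lemma}

\begin{proof}
Let $|e|=1$ and $0<t<1$. Poisson's formula gives $A_t(|\cdot|^{-n})(e)=(1-t^2)^{-1}$, and $A_t(|\cdot|^2)(e)=1+t^2\leq(1-t^2)^{-1}$. By Jensen's inequality, $A_t(|\cdot|^s)(e)\leq(1-t^2)^{-k}$. We use this in \eqref{eq:K} with $t=r\delta(x)/|x-z|\leq\theta r$, and note that $(1-\theta^2r^2)^{1-k}-1\leq-(1-k)\theta^2r^2$.
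\end{proof}

Because the exponent $s=-n$ is allowed, no boundary condition is needed in the next lemma. Let $(W_j)_j$ be a Whitney decomposition of $\Omega$ into closed cubes.

\begin{lemma}[Maximum principle]\label{le:comparison}
Let $v$ be regular with $\K v\geq0$ a.e. Suppose that, for some $\beta\in(0,2)$,
\begin{equation}\label{eq:whitney}
\sum_{W_j\subset B_R}|W_j|\sup_{W_j}v^+\leq CR^{n+\beta}\qquad\text{for all $R\geq1$.}
\end{equation}
Then $v\leq0$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Assume first that $v\leq0$ outside a compact subset of $\Omega$, and suppose that $\max v>0$. Let $v_\eps=\phi_\eps*v$ be a standard mollification. To estimate $Lv_\eps$ on a compact set, we may cut off $v$ outside a larger one and assume $\nabla v\in X^{p_0}$. With $Z(y,t)=t^2(Q_t*\Delta v)(y)$, we have
\[
Lv_\eps(x)-(\phi_\eps*Lv)(x)=\int\phi_\eps(x-y)\bigl(Z(y,\delta(x))-Z(y,\delta(y))\bigr)\,dy=O(\eps^{1-n/p_0})
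\]
by \eqref{eq:sup} and H\"older's inequality. The remaining part of $\K$ is handled by the continuity of $v$. Hence $\K v_\eps\geq-o(1)$ uniformly on compact sets as $\eps\to0$.

Choose a compact set that contains $B(x,r_0\delta(x))$ whenever $v(x)\geq\frac12\max v$, and let $x_\eps$ maximize $v_\eps$ over it. For small $\eps$ we have $v(x_\eps)\geq\frac12\max v$. So \eqref{eq:K} gives $\K v_\eps(x_\eps)\leq-2n\theta^2v_\eps(x_\eps)\to-2n\theta^2\max v$, a contradiction.

\textit{Step 2.} After a translation, $0\notin\overline\Omega$. Fix $s\in(\beta,2)$ and $c_0=(1-r_0)/2$. Let $\chi$ be smooth with $\one_{[0,c_0/2]}\leq\chi\leq\one_{[0,c_0]}$ on $[0,\infty)$. For $0\neq z\notin\Omega$, put
\[
\Gamma_z(x)=\chi\bigl(|x-z|/|z|\bigr)\,|x-z|^{-n}+C_0|z|^{-n-s}|x|^s .
\]
Apply $\K$ to the first term. If $|x-z|\leq c_0|z|/2$, the result is non-positive by \eqref{eq:K} and Lemma~\ref{le:barrier}. If $|x-z|\geq|z|/2$, it is zero, since $\delta(x)\leq|x-z|$. In between, it is at most $C|z|^{-n}$ by Taylor's formula, and there $|x|\geq|z|/2$. Lemma~\ref{le:barrier} applied to the second term thus shows that $\K\Gamma_z\leq0$ for a large $C_0$ independent of $z$.

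Let $y_j$ be the center of $W_j$ and $z$ a boundary point closest to it. The points $z$ and $z-d(y_j)e_n$ lie outside $\Omega$, and one of them, which we call $z_j$, has norm at least $d(y_j)/2$. Then $|z_j-y_j|\leq2d(y_j)$ and $|z_j|\simeq|y_j|$. We have $\Gamma_{z_j}(x)\geq c|W_j|^{-1}$ for $x\in W_j$: the first term gives this if $|x-z_j|\leq c_0|z_j|/2$, and the second term does otherwise. On each compact subset of $\Omega$, the $C^2$-norm of $\Gamma_{z_j}$ is $O(|y_j|^{-n-s})$. By \eqref{eq:whitney}, the series
\[
S_k=c^{-1}\sum_{j\geq k}|W_j|\bigl(\sup_{W_j}v^+\bigr)\Gamma_{z_j}
\]
converges in $C^2_\loc(\Omega)$, and $S_k\to0$ as $k\to\infty$. Step~1 applies to $v-S_k$ and gives $v\leq S_k$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $D_\delta u=0$ and assume \eqref{eq:growth}. Suppose that $|F(t)|\leq at^{-\alpha}+bt^\beta$ for all $t>0$, where $a,b\geq0$, $\alpha\in(0,1)$ and $\beta\in(0,2)$. Then $|u|\leq C(ad^{-\alpha}+bd^\beta)$, where $C$ depends only on $n,\theta,\alpha,\beta$ and the Lipschitz constant of $\gamma$.
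\end{corollary}

\begin{proof}
By \eqref{eq:pointwise} with exponent $q$, \eqref{eq:growth} and H\"older's inequality, $|u|$ satisfies \eqref{eq:whitney} with $R^{n+1}$ on the right. The function $S(x)=\int_{\partial\Omega}|x-z|^{1-n-\alpha}\,d\mathcal H^{n-1}(z)$ is comparable to $d^{-\alpha}$, and $\K S\leq-cS$ by Lemma~\ref{le:barrier}. Hence Lemma~\ref{le:comparison} applies to $\pm u-C(aS+b|\cdot-z|^\beta)$ for every $z\in\partial\Omega$. It remains to minimize over $z$.
\end{proof}

\subsection{The half-space}
On $\{x_n>0\}$ one has $\Qd x_n^\zeta=m(\zeta)x_n^\zeta$, with the entire function
\begin{equation}\label{eq:m}
m(\zeta)=\int Q(y)(1+\theta y_n)^\zeta\,dy .
\end{equation}
The following lemma is the only place where we need the additional assumption for $n=1$.

\begin{lemma}[Zero-free strip]\label{le:strip}
There are $\eps_1\in(0,1)$ and $c>0$ such that $|m(\zeta)|\geq c(1+|\zeta|)^{-2}$ whenever $-2\leq\Re\zeta\leq\eps_1$.
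\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to a monotonicity property.} Let $\nu$ be the image under $(r,e)\mapsto\theta r\,e\cdot e_n$ of the product of $\mu$ with the uniform probability measure on $\mathbb S^{n-1}$. It is symmetric, absolutely continuous, of infinite mass and supported in $[-r_0,r_0]$, and $\int z^2\,d\nu<\infty$. Write $\sigma=\zeta+2=a+i\tau$. Applying \eqref{eq:levy} to $x_n^\sigma$ gives
\begin{equation}\label{eq:Psi}
\theta^2\sigma(\sigma-1)m(\sigma-2)=\Psi(\sigma):=\int_0^1\bigl((1+z)^\sigma+(1-z)^\sigma-2\bigr)\,d\nu(z).
\end{equation}
Let $P(z)=\nu((z,1))$. For each $\eta>0$, the Riemann--Lebesgue lemma gives $\Re\Psi(\sigma)\leq C\int_0^\eta z^2\,d\nu-2P(\eta)+o(1)$ as $|\tau|\to\infty$, uniformly in $a\in[0,3]$. So $|\Psi|\geq1$ for these $a$ and large $|\tau|$. Since $m>0$ on the real line, it suffices by compactness to prove that $\Psi(\sigma)\neq0$ for $a\in[0,2]$ and $\tau\neq0$.

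Integration by parts gives $\Psi(\sigma)/\sigma=\int_0^1((1+z)^{\sigma-1}-(1-z)^{\sigma-1})P(z)\,dz$. Substituting $1\pm z=e^{\pm y}$, we find
\[
\Im\frac{\Psi(\sigma)}\sigma=\int_0^\infty H(e^y)\sin(\tau y)\,dy=-\frac1\tau\int_0^\infty(1-\cos\tau y)\,\frac{d}{dy}H(e^y)\,dy,
\]
where
\[
H(x)=x^aP(x-1)+x^{-a}P(1-1/x),\qquad x>1 .
\]
Here we used that $H$ is locally absolutely continuous and vanishes for large $x$, and that $z^2P(z)\to0$ as $z\to0$. As $H\not\equiv0$, it is enough to show that $H$ is decreasing.

\textit{Step 2: The case $n=1$.} The second term of $H$ is decreasing. So is the first, because $zP(z)=\theta\bar\rho(z/\theta)$ is decreasing and vanishes for $z\geq1$, and $x^a/(x-1)$ is decreasing on $(1,2)$.

\textit{Step 3: The case $n\geq2$.} Use polar coordinates in the last two components of $e$. This shows that $P$ is a positive superposition of the functions $\arccos(\min\{z/r,1\})$ with $0<r<1$, so we may assume that $P$ is one of them. For $x\geq1+r$ only the second term of $H$ remains, and it is decreasing. For $z=x-1\in(0,r)$,
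\[
-x^{1-a}H'(x)=x|P'(z)|+x^{-2a-1}|P'(z/x)|-a\bigl(P(z)-x^{-2a}P(z/x)\bigr).
\]
If the last bracket is non-positive, we are done. Otherwise the right-hand side decreases when $a$ is increased, so we may take $a=2$. Multiplied by $x^5$, it then equals
\[
x^6|P'(z)|+|P'(z/x)|+2x\bigl(P(z/x)-P(z)\bigr)-2(x^5-x)P(z).
\]
On $(0,r)$ we have $|P'(z)|\geq(1-z^2)^{-1/2}\geq1+z^2/2$ and $P(z)\leq\arccos z\leq\pi/2-z-z^3/6$. In particular, $P(z/x)-P(z)\geq z^2/x$. The expression is therefore at least
\begin{align*}
&x^6\bigl(1+\tfrac12z^2\bigr)+1+2z^2-(x^5-x)\bigl(\pi-2z-\tfrac13z^3\bigr)\\
&\quad=2+(6-4\pi)z+(\tfrac{51}2-10\pi)z^2+(43-10\pi)z^3+(\tfrac{263}6-5\pi)z^4\\
&\qquad\quad+(\tfrac{88}3-\pi)z^5+\tfrac{83}6z^6+\tfrac{14}3z^7+\tfrac56z^8\\
&\quad\geq2-6.6z-6z^2+11.4z^3+27.6z^4+26.1z^5+13.5z^6\\
&\quad=(2-11.1z+15.5z^2)+z(1-3z)^2(4.5+5.5z+3.9z^2+1.5z^3).
\end{align*}
The inequality holds coefficient by coefficient. The last line is positive, since $11.1^2=123.21<124=4\cdot2\cdot15.5$.
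\end{proof}

\begin{lemma}[Liouville theorem in a half-space]\label{le:half}
Let $\Omega$ be a half-space, $\alpha\in(0,1)$ and $\beta\in(1,1+\eps_1)$. If $D_\delta u=0$ and $|u|\leq C(d^{-\alpha}+d^\beta)$, then $u$ is constant.
\end{lemma}

\begin{proof}
We may take $\Omega=\{x_n>0\}$. For $h\perp e_n$, the function $v=u(\cdot+h)-u$ satisfies $\K v=0$ by Lemma~\ref{le:scalar}. Lemma~\ref{le:comparison} applied to $\pm v$ gives $v=0$. So $u=u(x_n)$. By \eqref{eq:pointwise}, the function $\varphi(s)=u'(e^s)$ satisfies
\[
|\varphi(s)|\leq C\bigl(e^{-(1+\alpha)s}+e^{(\beta-1)s}\bigr),\qquad\int Q(y)\,\varphi\bigl(s+\log(1+\theta y_n)\bigr)\,dy=0\qquad\text{for all $s\in\R$.}
\]
Let $g(s)$ be the last integral with $\varphi$ replaced by $\varphi\one_{(0,\infty)}$, or equivalently by $-\varphi\one_{(-\infty,0)}$. Then $g$ is bounded and has compact support. The functions
\[
\Phi_+(\zeta)=\int_0^\infty e^{-\zeta s}\varphi(s)\,ds,\qquad\Phi_-(\zeta)=-\int_{-\infty}^0e^{-\zeta s}\varphi(s)\,ds
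\]
are holomorphic for $\Re\zeta>\beta-1$ and $\Re\zeta<-1-\alpha$, respectively, and there $m(\zeta)\Phi_\pm(\zeta)=\int e^{-\zeta s}g(s)\,ds$. The strip of Lemma~\ref{le:strip} overlaps both half-planes. Hence $\Phi_+$ and $\Phi_-$ extend to a single entire function of polynomial growth. This polynomial tends to zero as $\zeta\to+\infty$, so it vanishes. Thus $\varphi=0$.
\end{proof}

\subsection{Lipschitz epigraphs}
At every large scale, a Lipschitz graph is almost flat somewhere. This is a known principle, cf.~\cite{BJLPS}, and we prove the form that we need.

\begin{lemma}\label{le:flat}
Let $n\geq2$ and $T_j\to\infty$. There are $x_j'\in\R^{n-1}$ such that a subsequence of $\gamma_j=T_j^{-1}(\gamma(x_j'+T_j\,\cdot)-\gamma(x_j'))$ converges locally uniformly to a linear function.
\end{lemma}

\begin{proof}
Let $g_t$ be the Gaussian of variance $t^2$ on $\R^{n-1}$. By the semigroup property, $\|g_t*\nabla\gamma\|_\infty$ decreases to a limit $N$ as $t\to\infty$. Choose $x_j'$ with $|g_{T_j}*\nabla\gamma(x_j')|\to N$, and let $\gamma_\infty$ be a subsequential limit of $\gamma_j$. Then $|g_t*\nabla\gamma_\infty|\leq N$ for all $t>0$, so $|\nabla\gamma_\infty|\leq N$. On the other hand, $|g_1*\nabla\gamma_\infty(0)|=N$. By strict convexity of the Euclidean ball, $\nabla\gamma_\infty$ is constant.
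\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
If $n=1$, then \eqref{eq:pointwise} and \eqref{eq:growth} give $|u|\leq C(d^{-1/q}+d)$, and Lemma~\ref{le:half} applies. Let $n\geq2$. Fix $\alpha\in(\max\{1/q,\alpha_0\},1)$ and $\beta\in(1,1+\eps_1)$, and let $F$ be as in Lemma~\ref{le:scalar}.

\textit{Step 1: A first bound on $F$.} By \eqref{eq:F} and \eqref{eq:pointwise},
\[
t^n|F(t)|^q\leq C\int_{\Omega\cap B(x,3t)}|u|^q\qquad\text{whenever $d(x)=t$.}
\]
For $t\geq1$ we use one such $x$ with $|x|\leq Ct$. For $t<1$ we sum over at least $ct^{1-n}$ such points that are $t$-separated and lie in a fixed ball. With \eqref{eq:growth}, this gives
\begin{equation}\label{eq:Fbound}
|F(t)|\leq C(t^{-1/q}+t).
\end{equation}

\textit{Step 2: Decay of the oscillation of $F$.} Let $k(t)=\osc_{[t,2t]}F$. We claim that $t^\alpha k(t)$ is bounded on $(0,\infty)$. Suppose instead that $S_j^\alpha k(S_j)\to\infty$. We select scales in the manner of P\'olya peaks. The function $\omega(t)=\max\{t^{-\alpha},t^\beta\}$ is submultiplicative. By \eqref{eq:Fbound}, $k(t)/\omega(t/S_j)$ attains its maximum at some $t=T_j$. Then $T_j^\alpha k(T_j)\geq S_j^\alpha k(S_j)$, which forces $T_j\to\infty$ by \eqref{eq:Fbound}. Moreover,
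\[
k(t)\leq k(T_j)\,\frac{\omega(t/S_j)}{\omega(T_j/S_j)}\leq k(T_j)\,\omega(t/T_j)\qquad\text{for all $t>0$.}
\]
Summing over dyadic intervals, we see that $F_j(t)=(F(T_jt)-F(T_j))/k(T_j)$ satisfies
\[
|F_j|\leq C\omega\qquad\text{and}\qquad\osc_{[1,2]}F_j=1 .
\]
Take $x_j'$ and $\gamma_j$ from Lemma~\ref{le:flat}, and put $z_j=(x_j',\gamma(x_j'))$. Let $d_j$ be the distance to the boundary of the epigraph of $\gamma_j$, and define on this epigraph
\[
u_j(y)=\frac1{k(T_j)}\Bigl(u(z_j+T_jy)+\frac{F(T_j)}{2n\theta^2}\Bigr).
\]
Then $D_{\theta d_j}u_j=0$ and $\K u_j=F_j(d_j)$. Corollary~\ref{cor:bound} gives $|u_j|\leq C\omega(d_j)$ with $C$ independent of $j$. By the interior estimates, a subsequence converges in $C^1_\loc$ to a solution on a half-space with the same bound. This limit is constant by Lemma~\ref{le:half}. Now apply \eqref{eq:F} to $u_j$ at the points of the $y_n$-axis where $1\leq d_j\leq2$. It follows that $F_j$ converges to a constant uniformly on $[1,2]$, a contradiction.

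\textit{Step 3: Conclusion.} By Step~2, $F$ has a limit at infinity. After adding a constant to $u$, the limit is zero and $|F(t)|\leq Ct^{-\alpha}$ for all $t>0$. Corollary~\ref{cor:bound} and \eqref{eq:pointwise} give $|\nabla u|\leq Cd^{-1-\alpha}$. Since $\Qd\nabla u=0$, Lemma~\ref{le:injective}\,(ii) shows that $\nabla u=0$.
\end{proof}

\section{Heterogeneous nonlocal Sobolev spaces}\label{sec:spaces}

\subsection{A Hardy-type estimate}
For a $\Lambda$-Lipschitz horizon, let $B_x=B(x,\delta(x)/(2\Lambda))$, and let $sB_x$ be the concentric ball with $s$ times the radius. On $B_x$ we have $\delta\simeq\delta(x)$. If $y\in\frac14B_x$, then $\frac12B_x\subset B_y$ and $\frac14B_y\subset B_x$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_\Omega\fint_{sB_x}g\,dy\,dx\simeq\int_\Omega g\,dy\qquad\text{for $g\geq0$ and $s\in\{\tfrac14,1\}$.}
\end{equation}
Given $u$, define
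\[
a(x)=\frac1{\delta(x)}\Bigl(\fint_{B_x}|u-u_{B_x}|^p\Bigr)^{1/p},\quad b(x)=\Bigl(\fint_{B_x}|D_\delta u|^p\Bigr)^{1/p},\quad\tilde u(x)=(\phi_{\delta(x)/(8\Lambda)}*u)(x),
\]
where $u_{B_x}$ is the mean value and $\phi\in C_c^\infty(B(0,1))$ is a standard mollifier. The function $\tilde u$ is locally Lipschitz. Subtracting $u_{B_x}$ from $u$, one sees that
\begin{equation}\label{eq:mollify}
|\nabla\tilde u(x)|\leq Ca(x),\qquad\Bigl(\fint_{\frac14B_x}|u-\tilde u|^p\Bigr)^{1/p}\leq C\delta(x)a(x).
\end{equation}

\begin{proposition}[Hardy-type estimate]\label{prop:hardy}
Under the assumptions of Theorem~\ref{th:main}, with a suitable $\eps_0>0$,
\[
\|\tilde u\|_{W^{1,p}(\Omega)}+\Bigl\|\frac{u-\tilde u}\delta\Bigr\|_p\leq C\|u\|_{\Hr}\qquad\text{for all $u\in\Hr$.}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fubini} and \eqref{eq:mollify}, it suffices to bound $\|a\|_p$. From \eqref{eq:fubini} we already know that $\|\delta a\|_p+\|b\|_p\leq C\|u\|_{\Hr}$. Fix $q\in(1,p)$ and set
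\[
Na(x)=\sup_{R\geq\delta(x)}\Bigl(R^{-n-q}\int_{\Omega\cap B(x,R)}(\delta a)^q\Bigr)^{1/q}.
\]

\textit{Step 1: A pointwise inequality.} We claim that for each $\eta>0$ there is $j\in\mathbb N$ such that
\begin{equation}\label{eq:claim}
a(x)\leq j\,Mb(x)+\eta\,Na(x)
\end{equation}
for all $\Lambda$-Lipschitz horizons $\delta$, all $u\in\Hr$ and all $x\in\Omega$ with
\begin{equation}\label{eq:good}
d(x)\leq1/j\qquad\text{and}\qquad\var_\delta\leq1/j\ \text{ on $\Omega\cap B(x,j\delta(x))$.}
\end{equation}
If $n=1$ and $\bar\rho$ is not decreasing, we add the condition $\vartheta(x)\leq1/j$ to \eqref{eq:good}.

Suppose that $\delta_j,u_j,x_j$ violate the claim for every $j$. Translate $x_j$ to the origin and dilate by the factor $1/\delta_j(x_j)$. Keeping the notation, we obtain domains $\Omega_j$ with distance functions $d_j$, and horizons with $\delta_j(0)=1$. We normalize $u_j$ to have mean zero on $B(0,1/(2\Lambda))$ and to satisfy
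\begin{equation}\label{eq:normal}
a_j(0)=1,\qquad Mb_j(0)\leq1/j,\qquad\int_{\Omega_j\cap B(0,R)}(\delta_ja_j)^q\leq\eta^{-q}R^{n+q}\quad\text{for $R\geq1$.}
\end{equation}
Along a subsequence, $\delta_j\to\delta_\infty$ locally uniformly on $\R^n$, and $1/d_j(0)\to\theta\in[0,1]$. If $\theta>0$, the Arzel\`a--Ascoli theorem in a boundary chart lets us assume that $\Omega_j$ converges to a rotated Lipschitz epigraph $\Omega_\infty$, and that $d_j/d_j(0)\to\theta d_\infty$. If $\theta=0$, we put $\Omega_\infty=\R^n$, and $d_j/d_j(0)\to1$. In both cases, $\delta_jd_j(0)/d_j$ converges locally uniformly on the connected set $\Omega_\infty$. By \eqref{eq:good}, its continuous limit is locally constant wherever it is positive. It equals $1$ at the origin, and hence everywhere. Thus $\delta_\infty=\theta d_\infty$ if $\theta>0$, and $\delta_\infty=1$ if $\theta=0$.

The $L^p$-oscillation of $u_j$ on $\frac12B_x$ and the $L^p$-norm of $D_{\delta_j}u_j$ on this ball are controlled by the means of $a_j$ and $b_j$ over $\frac14B_x$, respectively. Covering connected compact sets by finitely many such balls, we deduce from \eqref{eq:normal} that $u_j$ is bounded and that $D_{\delta_j}u_j\to0$ in $L^p_\loc(\Omega_\infty)$. By Lemma~\ref{le:interior}\,(i), $u_j$ is bounded in $H^{\lambda,p}_\loc(\Omega_\infty)$. So a subsequence converges in $L^p_\loc(\Omega_\infty)$ to some $v$.

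By \eqref{eq:max} and the density of continuous functions, $\mathcal Q_{\delta_j}u_j\to\mathcal Q_{\delta_\infty}v$ and $\dot{\mathcal Q}_{\delta_j}u_j\to\dot{\mathcal Q}_{\delta_\infty}v$ in $L^p_\loc$. Since $\nabla\delta_j$ converges weakly$^*$ to $\nabla\delta_\infty$, Definition~\ref{def:D} gives $D_{\delta_\infty}v=0$. Also, $a_j$ converges pointwise to the corresponding function $a$ for $v$. In particular $a(0)=1$, so $v$ is not constant. Fatou's lemma, \eqref{eq:fubini} and \eqref{eq:mollify} yield
\begin{equation}\label{eq:limitgrowth}
\int_{\Omega_\infty\cap B(0,R)}\bigl(\delta_\infty|\nabla\tilde v|+|v-\tilde v|\bigr)^q\leq CR^{n+q}\qquad\text{for $R\geq1$.}
\end{equation}

If $\theta=0$, then $v$ is tempered by \eqref{eq:limitgrowth} and the Poincar\'e inequality. So $Q*\nabla v=0$ implies $\nabla v=0$, a contradiction.

If $\theta>0$, write $\Omega_\infty=\{x_n>\gamma(x')\}$ in rotated coordinates. Let $Z_R$ be the image of the cube $(-R,R)^{n-1}\times(0,2R)$ under the bi-Lipschitz map $x\mapsto(x',x_n+\gamma(x'))$. On a cube $Z$, the weighted Poincar\'e inequality
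\[
\inf_{c\in\R}\|g-c\|_{L^q(Z)}\leq C\|\dist(\cdot,\partial Z)\nabla g\|_{L^q(Z)}
\]
holds for all $g\in W^{1,q}_\loc(Z)$, see \cite{BoS}. It is scale-invariant, so it holds on $Z_R$ with $C$ independent of $R$. Together with \eqref{eq:limitgrowth}, it gives constants $c_R$ with $\int_{Z_R}|v-c_R|^q\leq CR^{n+q}$. Then $|c_{2R}-c_R|\leq CR$, and thus $|c_R|\leq CR$ for dyadic $R\geq1$. So $v$ satisfies \eqref{eq:growth} and is constant by Theorem~\ref{th:liouville}. This contradiction proves the claim.

\textit{Step 2: Absorption.} We do not yet know that $a\in L^p$, so we use the weight $\omega=\min\{1,\delta/\eps\}$ with $\eps>0$, for which $\omega a\in L^p$. If $R\geq\delta(x)$ and $|y-x|\leq R$, then $\delta(y)\leq(1+\Lambda)R$, and hence $\omega(x)\delta(y)/R\leq(1+\Lambda)\omega(y)$. Therefore $\omega\,Na\leq C(M((\omega a)^q))^{1/q}$. As $q<p$,
\[
\|\omega\,Na\|_p\leq C_1\|\omega a\|_p\qquad\text{with $C_1=C_1(n,p,q,\Lambda)$.}
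\]
Take $\eta=1/(2C_1)$, the corresponding $j$ from Step~1, and $\eps_0=1/j$. For a horizon as in Theorem~\ref{th:main}, \eqref{eq:good} and hence \eqref{eq:claim} hold outside a compact subset of $\Omega$. On that subset, $a\leq C\delta a$. Thus $\|\omega a\|_p\leq C\|u\|_{\Hr}+\frac12\|\omega a\|_p$ with $C$ independent of $\eps$. We absorb the last term and let $\eps\to0$.
\end{proof}

\subsection{Traces, density and Poincar\'e inequalities}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $u\in\Hr$, write $u=\tilde u+v$. By Proposition~\ref{prop:hardy}, $\tilde u\in W^{1,p}(\Omega)$, $v\in\Hr$ and $v/\delta\in L^p(\Omega)$. We will use that $\delta\leq(1+\Lambda)\delta(x)$ on $B(x,\delta(x))$.

\textit{Part (a).} Define $Tu$ as the classical trace of $\tilde u$. Then $T$ is linear and bounded. If $u\in W^{1,p}(\Omega)$, then $v\in W^{1,p}(\Omega)$ and $v/d\in L^p(\Omega)$, so $v\in W^{1,p}_0(\Omega)$. Hence $T$ extends the classical trace, and a bounded right inverse of the latter is also one of $T$. Uniqueness follows from (b).

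\textit{Part (b).} We can approximate $\tilde u$ in $W^{1,p}(\Omega)$ by functions in $C^\infty(\overline\Omega)$, and by functions in $C_c^\infty(\Omega)$ if $Tu=0$. So it suffices to approximate $v$ by test functions. Take $\chi_k\in C_c^\infty(\Omega;[0,1])$ with $\chi_k=1$ on $\{d\geq1/k\}$ and $|\nabla\chi_k|\leq Ck$. By \eqref{eq:max} and \eqref{eq:leibniz},
\[
|D_\delta(\chi_kv)-\chi_kD_\delta v|\leq C\one_{\{(1-r_0)d\leq1/k\}}M(v/\delta),
\]
and hence $\chi_kv\to v$ in $\Hr$. By Lemma~\ref{le:interior}\,(i) and a partition of unity, $\chi_kv\in X^p$. Its mollifications converge in $X^p$, and their nonlocal gradients are supported in a fixed compact subset of $\Omega$. By \eqref{eq:sup}, they converge in $\Hr$.

\textit{Part (c).} We have $\nabla\Qd u=D_\delta u+(\dQ\tilde u+\dQ v)\nabla\delta$. Here $|\dQ v|\leq CM(v/\delta)$ by \eqref{eq:max}, and
\[
|\dQ\tilde u(x)|=\Bigl|\int Q(z)\,z\cdot\nabla\tilde u(x+\delta(x)z)\,dz\Bigr|\leq M(|\nabla\tilde u|)(x).
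\]
This proves boundedness. For $u\in C^\infty(\overline\Omega)$ one has $|\Qd u-u|\leq C\delta$, so $\Qd u$ has trace $Tu$. By (b), this extends to all $u$.

\textit{Part (d).} Let $(u_j)_j$ be bounded in $\Hr$. Then $(u_j)_j$ is precompact in $L^p_\loc(\Omega)$ by Lemma~\ref{le:interior}\,(i), and $(\tilde u_j)_j$ is precompact in $L^p(\Omega)$. Since $\|u_j-\tilde u_j\|_{L^p(\{d<r\})}\leq Cr$, the embedding is compact.

Now let $D_\delta u=0$ and put $g=|\nabla\tilde u|+|v|/\delta\in L^p(\Omega)$. Apply \eqref{eq:pointwise} to $u$ minus the mean of $\tilde u$ over $B(x,r_1\delta(x))$, and use the classical Poincar\'e inequality for $\tilde u$. This gives $|\nabla u|\leq C(M(g^p))^{1/p}$, which lies in weak $L^p(\Omega)$ and hence in $L^1(\Omega)$. By Lemma~\ref{le:injective}\,(i), $\nabla u=0$.

Finally, if the Poincar\'e inequality failed on a closed subspace, that subspace would contain a sequence with $\|u_j\|_p=1$ and $\|D_\delta u_j\|_p\to0$. A subsequence would converge in $\Hr$ to a non-zero constant.
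\end{proof}

\subsection{Counterexamples}
Both examples use kernels for which $Q$ is close to the Green function of a ball. Given $r_*\in(0,1)$ and a large $k$, let $w_k$ be smooth and decreasing with $\one_{[0,r_*]}\leq w_k\leq\one_{[0,r_*+1/k]}$ on $[0,\infty)$, and put
\begin{equation}\label{eq:family}
f(r)=c_kw_k(r)\bigl(1+k^{-1}r^{-3/2}\bigr),
\end{equation}
with $c_k$ fixed by $\int\rho=n$. These kernels satisfy (H0)--(H4) with $\iota=1$ and $\lambda=\kappa=1/2$. As $k\to\infty$, the associated $Q$ converges to $2nr_*^{-2}G_{r_*}$ in $L^1$ and uniformly away from the origin. We work with complex-valued functions; real examples follow by taking real or imaginary parts.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
\textit{Part (i).} The ratio $\log(1+r)/\log(1-r)$ is continuous and non-constant on $(0,\theta)$, so it is rational for some $r=\theta r_*$. Then $\Psi_0(\sigma)=(1+r)^\sigma+(1-r)^\sigma-2$ has a period $i\tau$ with $\tau>0$. It has a simple zero at $1$, and hence at $1+i\tau$. For the kernels \eqref{eq:family}, the function $\Psi$ in \eqref{eq:Psi} converges locally uniformly to a positive multiple of $\Psi_0$. By Hurwitz's theorem, we can fix $k$ such that $m$ has a simple, non-real zero $\zeta_0$ with
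\[
-1-1/p<\Re\zeta_0<-1/p .
\]
Let $\delta(x)=\theta x$ on $(0,x_0]$. The function $u=x^{\zeta_0+1}$ lies in $L^p(\Omega)$, and $D_\delta u$ vanishes on $(0,x_0]$ and is bounded elsewhere. So $u\in\Hr$.

Let $\chi$ be smooth, equal to $1$ near $0$ and zero for $x\geq x_0/2$. Then $\psi=\chi x^{-1-\zeta_0}\in L^{p'}(\Omega)$. The function
\[
\varphi(y)=\int Q(z)\,\psi\Bigl(\frac y{1+\theta z}\Bigr)\frac{dz}{1+\theta z}
\]
equals $m(\zeta_0)y^{-1-\zeta_0}=0$ for small $y$, so $\varphi\in C_c^\infty(\Omega)$. By Fubini's theorem, $\int\psi\,\Qd w=\int\varphi w$ whenever $\int|\psi|\,\Qd|w|<\infty$. Therefore the bounded functional
\[
\ell(v)=\int_\Omega(\psi D_\delta v+\varphi'v)\,dx,\qquad v\in\Hr,
\]
vanishes on $W^{1,p}(\Omega)$. On the other hand,
\[
\int\varphi\,y^{\zeta_0}\,dy=\lim_{\eps\downarrow0}m(\zeta_0+\eps)\int_0^1\chi\,x^{\eps-1}\,dx=m'(\zeta_0),
\]
so $\ell(u)=-(\zeta_0+1)m'(\zeta_0)\neq0$. Thus $W^{1,p}(\Omega)$ is not dense. Adding $\ell$ to any bounded extension of the classical trace produces a different one.

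\textit{Part (ii).} Take $r_*=1/2$ and $\Lambda=2R$ with $R$ large. For complex $|\beta|<1$, let
\[
g(\beta)=\int Q_\Lambda(e_1-y)|y|^{\beta-2}y_1\,dy,\qquad h(\beta)=\int Q_\Lambda(e_1-y)|y|^\beta\,dy .
\]
If the radius $\Lambda|x|$ is used at $x\neq0$, the nonlocal gradient of $|x|^\beta$ is $\beta g(\beta)|x|^{\beta-2}x$, and its average is $h(\beta)|x|^\beta$.

Consider first the limit kernel, for which $Q_\Lambda=2nR^{-2}G_R$. The single-layer potential $\int_{\mathbb S^{n-1}}G_R(e_1-te)\,e\cdot e_1\,d\mathcal H^{n-1}(e)$ equals $\frac1n\min\{t,t^{1-n}\}$ for $t<R-1$. It is $O(R^{1-n})$ for $|t-R|\leq1$ and zero beyond. Hence
\[
\tfrac12R^2g(\beta)=\frac1{\beta+n}+\frac{(R-1)^\beta-1}\beta+O(R^{\Re\beta-1}).
\]
Put $\beta=\zeta/\log R$ and let $R\to\infty$. Then $R^2g/(2\log R)\to(e^\zeta-1)/\zeta$ and $h\to e^\zeta$, locally uniformly in $\zeta$. We apply Hurwitz's theorem near $\zeta=2\pi i$, first to fix $R$ and then to fix a kernel \eqref{eq:family}. This gives $\beta$ with $0<|\beta|<1$, $g(\beta)=0$ and $h(\beta)\neq0$. Let $p=n/(1-\Re\beta)\in(1,\infty)$.

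Choose $x_j\in\Omega$ with $d(x_{j+1})\leq d(x_j)/4$, and put $R_j=d(x_j)/(4\Lambda)$ and $s_j=2^{-j}R_j$. Then
\[
\delta(x)=\min\Bigl\{d(x),\ \inf_j\Lambda\max\{|x-x_j|,s_j\}\Bigr\}
\]
is a horizon that equals $\Lambda|x-x_j|$ for $s_j\leq|x-x_j|\leq R_j$. Fix a large $j$ and take $x_j$ as the origin. Let $u_j=\chi_j|x|^\beta$, where $\chi_j$ is a smooth cut-off function supported in $\{s_j\leq|x|\leq R_j\}$, equal to $1$ on $\{2s_j\leq|x|\leq R_j/2\}$, and with $|\nabla\chi_j|\leq C/|x|$.

For $x$ in the annulus $U_j=\{4s_j\leq|x|\leq R_j/(2+2\Lambda)\}$, the functions $u_j$ and $|\cdot|^\beta$ agree on $B(x,\delta(x))\setminus B_{2s_j}$. Consequently,
\[
|D_\delta u_j|+\bigl|\nabla\Qd u_j-h(\beta)\nabla|x|^\beta\bigr|\leq Cs_j^{n-n/p}|x|^{-n}\qquad\text{on $U_j$.}
\]
Outside $U_j$ we use $|D_\delta u_j|\leq M(|\nabla u_j|)\leq C\min\{s_j^{-n/p},|x|^{-n/p},R_j^{n-n/p}|x|^{-n}\}$. These bounds show that $(u_j)_j$ is bounded in $\Hr$. However, $\|\nabla\Qd u_j\|_p^p\geq c\int_{U_j}|x|^{-n}\,dx-C\to\infty$.
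\end{proof}

\section{Existence of minimizers}\label{sec:existence}

We finally extend the existence results of \cite[Section~5]{KS} to the horizons of Theorem~\ref{th:main}, with no restriction on their size. For vector-valued functions, all operators act componentwise.

\begin{corollary}[Existence of minimizers]
Under the assumptions of Theorem~\ref{th:main}, let $W:\Omega\times\R^{N\times n}\to\R\cup\{\infty\}$ be a Carath\'eodory function with $W(x,A)\geq c|A|^p-C$. Assume one of the following:
\begin{itemize}
\item[(i)] $W(x,\cdot)$ is quasiconvex and $W(x,A)\leq C(1+|A|^p)$;
\item[(ii)] $p>\min\{N,n\}$, and $W$ is a Carath\'eodory function of $x$ and the minors of $A$ that is bounded below and convex in the minors.
\end{itemize}
Let $F\in L^{p'}(\Omega;\R^N)$, $h\in L^{p'}(\partial\Omega;\R^N)$ and $g\in W^{1-1/p,p}(\partial\Omega;\R^N)$, and let $\Gamma\subset\partial\Omega$ be a Borel set with $\mathcal H^{n-1}(\Gamma)>0$. Then the functional
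\[
u\mapsto\int_\Omega W(x,D_\delta u)\,dx-\int_\Omega F\cdot u\,dx-\int_{\partial\Omega}h\cdot Tu\,d\mathcal H^{n-1}
\]
attains its minimum over all $u\in H^{\rho(\cdot),p}(\Omega;\R^N)$ with $Tu=g$ on $\Gamma$, and also over all $u$ with mean zero.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}\,(a) and (d), the admissible sets are non-empty and weakly closed, and the functional is coercive on them. The linear terms are weakly continuous. For the first term we adapt the Young measure argument of \cite[Theorem~5.1]{KS}; see \cite{Rin} for the facts used.

Let $u_j\rightharpoonup u$. By Theorem~\ref{th:main}\,(c) and (d), $\Qd u_j\rightharpoonup\Qd u$ in $W^{1,p}$ and $u_j\to u$ in $L^p$. By \eqref{eq:max}, the difference $D_\delta u_j-\nabla\Qd u_j=-\dQ u_j\otimes\nabla\delta$ converges in $L^p_\loc$, and hence in measure, to $E=D_\delta u-\nabla\Qd u$. Along a subsequence, $\nabla\Qd u_j$ generates a gradient Young measure $(\nu_x)_x$, and $D_\delta u_j$ generates its translate by $E$. In case (i), the Jensen inequality for gradient Young measures gives
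\[
\liminf_{j\to\infty}\int_\Omega W(x,D_\delta u_j)\,dx\geq\int_\Omega\int W(x,A+E(x))\,d\nu_x(A)\,dx\geq\int_\Omega W(x,D_\delta u)\,dx .
\]
In case (ii), the minors of $D_\delta u_j$ are equi-integrable. The same Jensen inequality, applied to each minor and to its negative, shows that they converge weakly in $L^1$ to the minors of $D_\delta u$. Lower semicontinuity then follows from convexity. The direct method completes the proof.
\end{proof}

\end{document}
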